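\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\As}{\mathsf{A}}
\newcommand{\Cs}{\mathsf{C}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\Zs}{\mathsf{Z}}
\newcommand{\Bim}{{}_L\Zs_L}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Vect}{\mathsf{Vec}}
\newcommand{\sVect}{\mathsf{sVec}}
\newcommand{\qand}{\quad\text{and}\quad}
\let\map=\xrightarrow

\begin{document}

\title{Higher monoidal structures on tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the duoidal structures on tensor categories, with no invertibility assumed of the interchange law or the unit maps. Each is the category of bimodules over a commutative algebra in a braided tensor category, and both the braided category and the algebra are unique. This follows from a reconstruction theorem that requires neither linearity nor duals. We then show that duals force the hierarchy of higher monoidal categories to stabilize: a fusion category that occurs as one of the structures of a $4$-monoidal category is group-theoretical. This fails for $3$-monoidal categories.
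\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A \emph{duoidal category} has two monoidal structures, linked by an interchange law that need not be invertible. An \emph{$n$-monoidal category} has $n$ of them. These notions go back to \cite{BFSV}. The form in which each product has its own unit is due to Aguiar and Mahajan \cite{AM} and, for $n=2$, also to Garner \cite{G}. When all structure maps are invertible, the situation is understood. By the work of Joyal and Street \cite{JS}, two structures amount to a braided category, and three or more to a symmetric one; see also \cite{AM,CC}.

Without invertibility, what is available is a supply of examples and of methods for building them. A general method is given by Aguiar, Haim and L\'opez Franco \cite{AHL}, who determine conditions under which the algebras over a monad inherit an $n$-monoidal structure. The natural examples they discuss have $n\leq 3$. Two questions suggest themselves. Which duoidal categories are there? How much room is left as $n$ grows?

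We answer the first question for tensor categories, that is, for rigid abelian monoidal categories with simple unit \cite{EGNO}. The bimodules over a commutative algebra $L$ in a braided category form a duoidal category: one product is taken over $L$, and the other represents maps that are multilinear for both actions. Theorem \ref{t:classification} states that \emph{every duoidal tensor category is of this form, for a unique braided tensor category and a unique commutative algebra}. Only one of the two products is assumed to have duals; the other is merely bilinear and right exact. The conclusion of Joyal and Street is the case in which $L$ is trivial. Other choices yield graded vector spaces, crossed braided categories, and the Morita duals of Drinfeld centers. One consequence is that a fusion category underlies only finitely many duoidal categories.

On the second question, Theorem \ref{t:group} states that \emph{a fusion category that occurs in a $4$-monoidal category is group-theoretical}, that is, Morita equivalent to a category of vector spaces graded by a finite group and twisted by a $3$-cocycle. In contrast, $\As^{\op}\boxtimes\As$ occurs in a $3$-monoidal category for every braided fusion category $\As$. Thus fusion categories with irrational dimensions, such as most of those arising from quantum groups, can be found at level $3$ but never beyond it.

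The proofs attach to a duoidal category the category of bicomodules over its first unit, which we call its \emph{heart}. The construction is dual to the normalization of Garner and L\'opez Franco \cite{GL}. That the heart is braided is reminiscent of the braiding on Hopf bimodules \cite{Sch}, recently put in duoidal terms by Sciandra and Simons \cite{SS}. Our cofreeness statement for comodules is a form of the fundamental theorem of Hopf modules, studied for duoidal categories in \cite{BCZ}. We use the known principle that duals turn lax structure into strong structure \cite{DPS,DSS}, and the multilinear maps of \cite{AHL}. The link between commutative algebras and central functors \cite{BN,DMNO} guided the form of the classification.

Section \ref{s:bimodules} constructs the duoidal category of bimodules. The heart is studied in Section \ref{s:heart} and the general reconstruction theorem is proved in Section \ref{s:reconstruction}. Sections \ref{s:tensor} and \ref{s:higher} contain the two main results. We do not classify duoidal categories in which neither unit is simple. For $n\geq 3$ we constrain the underlying category, but we do not list all the $n$-monoidal structures on it.

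\section{Preliminaries}\label{s:prelim}

We fix notation and record the known facts that we use. Monoidal functors are lax and comonoidal functors are colax. Associativity and unit constraints are suppressed.

\subsection{Duoidal categories}\label{ss:duoidal}

A duoidal category $(\Cs,\diamond,I,\star,J)$ has an interchange law
\[
\zeta_{A,B,C,D}:(A\star B)\diamond(C\star D)\to(A\diamond C)\star(B\diamond D)
\]
and unit maps $\delta:I\to I\star I$, $\mu:J\diamond J\to J$ and $\epsilon:I\to J$ \cite[Definition 6.1]{AM}. The axioms say the following. The triple $(I,\delta,\epsilon)$ is a $\star$-comonoid and $(J,\mu,\epsilon)$ is a $\diamond$-monoid. The interchange law is associative in both directions, so it has a unique iterate for each rectangular array of objects, again denoted by $\zeta$. Finally,
\begin{equation}\label{eq:unit}
\zeta\circ(\id\diamond\delta)=\id=\zeta\circ(\delta\diamond\id)
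\qand
(\id\star\mu)\circ\zeta=\id=(\mu\star\id)\circ\zeta .
\end{equation}
The opposite category is duoidal, with the two products in the reverse order.

A functor is \emph{double monoidal} if it is monoidal for both products, compatibly with the interchange law and the unit maps. \emph{Double comonoidal} functors are dual. Taking mates \cite{Kel}, the right adjoint of a double comonoidal functor is double monoidal, and conversely. A \emph{double monoid} is a $\star$-monoid in the category of $\diamond$-monoids. The unit $J$ is one, and double monoidal functors preserve them.

A braided category is duoidal, with $\zeta=\id\otimes\beta\otimes\id$. Up to equivalence, these are the duoidal categories whose structure maps are invertible, and their double monoids are the commutative monoids \cite[Chapter 6]{AM}. We pass freely between the two descriptions.

\subsection{Higher monoidal categories}\label{ss:higher}

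In a $3$-monoidal category $(\Cs,\diamond,\otimes,\star)$, with units $I$, $K$ and $J$, each ordered pair of products is duoidal, and
\begin{equation}\label{eq:hexagon}
\zeta^{\otimes\star}\circ(\zeta^{\diamond\star}\otimes\zeta^{\diamond\star})\circ\zeta^{\diamond\otimes}
=(\zeta^{\diamond\otimes}\star\zeta^{\diamond\otimes})\circ\zeta^{\diamond\star}\circ(\zeta^{\otimes\star}\diamond\zeta^{\otimes\star}).
\end{equation}
There are further axioms for the units \cite[Section 7.1]{AM}. We need these consequences.
\begin{itemize}
\item $I$ is a double comonoid for $(\otimes,\star)$. In particular, the unit map $I\to K$ is a morphism of $\star$-comonoids.
\item $K$ is a $(2,1)$-monoid: its monoid structures for $\diamond$ and $\otimes$ and its comonoid structure for $\star$ are pairwise compatible.
\item The functor $\diamond$ is double comonoidal for $(\otimes,\star)$. Hence the $\diamond$-product of two double comonoids is a double comonoid.
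\end{itemize}
A list of $n$ products is $n$-monoidal if every ordered triple in it is $3$-monoidal.

\subsection{Multilinear maps}\label{ss:multi}

Let $(T,\varphi)$ be a monoidal monad on $(\Cs,\diamond)$. Given $T$-algebras $(V_i,v_i)$ and $(W,w)$, a map $f:V_1\diamond\dots\diamond V_k\to W$ is \emph{multilinear} if
\[
f\circ(v_1\diamond\dots\diamond v_k)=w\circ Tf\circ\varphi .
\]
Suppose that $\Cs$ has reflexive coequalizers, preserved by $T$ and by $\diamond$ in each variable. Then $\diamond$ preserves them in all variables at once. Moreover, the multilinear maps are represented by a monoidal structure on the category of algebras, which is defined by Linton's coequalizers and for which the free algebra functor is strong \cite[Section 3]{AHL}.

Morphisms between the multicategories represented by monoidal categories are the same as monoidal functors \cite{H}. A duoidal category is therefore the same as a \emph{monoidal multicategory} that is represented by a monoidal structure $\diamond$. The product of two $k$-ary maps $f$ and $g$ is $(f\star g)\circ\zeta$; see \cite[Section 5.3]{AHL}.

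We call a duoidal category \emph{admissible} if it has reflexive coequalizers and both products preserve them in each variable.

\subsection{Tensor categories}\label{ss:tensor}

Fix an algebraically closed field $\Bbbk$. A \emph{tensor category} is a locally finite $\Bbbk$-linear abelian rigid monoidal category, with bilinear product, whose unit has endomorphism ring $\Bbbk$. Its unit is simple, and tensoring with a nonzero object is exact and faithful. A \emph{fusion category} is a finite semisimple tensor category; whenever these appear, $\Bbbk$ has characteristic zero. Our reference is \cite{EGNO}.

In a braided tensor category, $X$ \emph{centralizes} $Y$ if the double braiding $\beta^2_{X,Y}=\beta_{Y,X}\circ\beta_{X,Y}$ is the identity. The objects that centralize a given family form a tensor subcategory, closed under subquotients, called the \emph{centralizer} of the family. An object is \emph{transparent} if it centralizes all objects.

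\section{Bimodules over a double monoid}\label{s:bimodules}

Here we construct the duoidal categories that appear in the classification. For a commutative algebra in a category of modules over a ring, they are found in \cite[Section 6.4]{AM}.

\subsection{The two products}

Let $(\Zs,\diamond,\bx)$ be an admissible duoidal category and let $L$ be a double monoid in it. Write $m_k:L^{\diamond k}\to L$ for its iterated $\diamond$-multiplication. Let $\Bim$ be the category of $L$-bimodules in $(\Zs,\bx)$, with actions denoted by $l$ and $r$. It is monoidal under the relative product $\bx_L$. We write $q:M\bx N\to M\bx_L N$ for the quotient map.

Bimodules are the algebras over the monad $T=L\bx(-)\bx L$. This monad is monoidal on $(\Zs,\diamond)$, by means of $(m_k\bx\id\bx m_k)\circ\zeta$. Inserting the unit of $L$ on one side or the other, we see that $f:M_1\diamond\dots\diamond M_k\to M$ is multilinear if and only if
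\begin{equation}\label{eq:multilinear}
\begin{split}
f\circ(l\diamond\dots\diamond l)&=l\circ(m_k\bx f)\circ\zeta,\\
f\circ(r\diamond\dots\diamond r)&=r\circ(f\bx m_k)\circ\zeta .
\end{split}
\end{equation}
Let $\diamond^L$ be the monoidal structure on $\Bim$ that represents these maps.

\subsection{The interchange law}

Let $f:M_1\diamond\dots\diamond M_k\to M$ and $g:N_1\diamond\dots\diamond N_k\to N$ be multilinear, and consider
\[
q\circ(f\bx g)\circ\zeta:(M_1\bx N_1)\diamond\dots\diamond(M_k\bx N_k)\to M\bx_LN.
\]
Precompose it with the $\diamond$-product of the maps $r\bx N_i$, or with that of the maps $M_i\bx l$. By \eqref{eq:multilinear}, the results are
\[
q\circ(r\bx N)\circ(f\bx m_k\bx g)\circ\zeta
\qand
q\circ(M\bx l)\circ(f\bx m_k\bx g)\circ\zeta,
\]
and these agree. Since $\diamond$ preserves reflexive coequalizers, there is a unique map $f\bx_Lg$ such that
\begin{equation}\label{eq:product}
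(f\bx_Lg)\circ(q\diamond\dots\diamond q)=q\circ(f\bx g)\circ\zeta .
\end{equation}

\begin{proposition}\label{p:bimodules}
This structure makes $(\Bim,\diamond^L,\bx_L)$ a duoidal category. The forgetful functor to $\Zs$ is double monoidal, and its left adjoint is strong for the first product.
\end{proposition}

\begin{proof}
Any product of maps $q$ and identities is an epimorphism. Precomposing with such maps, the first identity in \eqref{eq:multilinear} for $f\bx_Lg$ reduces to that for $f$, and the second reduces to that for $g$. So $f\bx_Lg$ is multilinear. In the same way, $\bx_L$ preserves composition of multilinear maps, and its associativity constraint is natural with respect to them, because the corresponding statements hold for $\bx$ in $\Zs$.

The maps $m_k$ are multilinear, since $L$ is a double monoid, and they are closed under composition. Naturality of the constraints $L\bx_LM\cong M\cong M\bx_LL$ with respect to multilinear maps is precisely \eqref{eq:multilinear}. We thus have a monoidal multicategory, and it is represented by $\diamond^L$. Equation \eqref{eq:product} says that the forgetful functor is double monoidal. The last claim was recalled in Section \ref{ss:multi}.
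\end{proof}

\section{The heart of a duoidal category}\label{s:heart}

We isolate a condition under which a duoidal category gives rise to a braided one, and we show that it always holds in the presence of duals. Throughout, $(\Cs,\diamond,I,\star,J)$ is duoidal. \emph{Comodule} means comodule over $I$ in $(\Cs,\star)$. Left and right coactions are denoted by $\lambda$ and $\rho$.

\subsection{The Galois maps}

Let $N$ be a left comodule. For objects $X$ and $M$, define
\begin{align*}
h_{X,M}&:(X\star M)\diamond N\map{\id\diamond\lambda}(X\star M)\diamond(I\star N)\map{\zeta}X\star(M\diamond N),\\
h'_{X,M}&:N\diamond(X\star M)\map{\lambda\diamond\id}(I\star N)\diamond(X\star M)\map{\zeta}X\star(N\diamond M).
\end{align*}
We say that $\Cs$ is \emph{Galois} if all these maps are invertible. Reversing $\diamond$ exchanges $h$ and $h'$, so arguments are given for $h$ only.

\begin{lemma}\label{l:h}
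We have
\[
h_{J,M}=\id,\qquad h_{X\star Y,M}=(X\star h_{Y,M})\circ h_{X,Y\star M},\qquad h_{I,I}\circ(\delta\diamond N)=\lambda .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:unit}, naturality of $\zeta$, and $\mu\circ(J\diamond\epsilon)=\id$, the map $\zeta_{J,M,I,N}$ equals $\id\diamond(\epsilon\star N)$. This gives the first identity. The right-hand side of the second is the iterated interchange
\[
(X\star Y\star M)\diamond(I\star I\star N)\to X\star Y\star(M\diamond N)
\]
precomposed with $\id\diamond\bigl((I\star\lambda)\circ\lambda\bigr)$. Replace $(I\star\lambda)\circ\lambda$ by $(\delta\star N)\circ\lambda$. Associativity of $\zeta$ and \eqref{eq:unit} then yield $h_{X\star Y,M}$. The third identity is immediate from \eqref{eq:unit}.
\end{proof}

\begin{lemma}\label{l:rigid}
If $(\Cs,\star)$ is rigid, then $\Cs$ is Galois.
\end{lemma}

\begin{proof}
By Lemma \ref{l:h}, the functor $E=(-)\diamond N$ is a colax module functor for the left action of $(\Cs,\star)$ on itself. Such functors are strong when the acting category is rigid \cite{DSS}. Explicitly, the inverse of $h_{X,M}$ is
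\[
X\star EM\to X\star E(X^\vee\star X\star M)\map{X\star h}X\star X^\vee\star E(X\star M)\to E(X\star M),
\]
where the outer maps are coevaluation and evaluation.
\end{proof}

\subsection{Cotensor products}

Let $W$ be a right comodule and $N$ a left comodule. Define
\begin{align*}
\sigma_{W,N}&:W\diamond N\map{\rho\diamond\lambda}(W\star I)\diamond(I\star N)\map{\zeta}W\star N,\\
\sigma'_{W,N}&:N\diamond W\map{\lambda\diamond\rho}(I\star N)\diamond(W\star I)\map{\zeta}W\star N.
\end{align*}

\begin{lemma}\label{l:cotensor}
Suppose $\Cs$ is Galois.
\begin{enumerate}
\item[(i)] There are natural isomorphisms of left comodules
\[
N\cong I\star(J\diamond N)\qand N\cong I\star(N\diamond J).
\]
\item[(ii)] Each of $\sigma_{W,N}$ and $\sigma'_{W,N}$ is a split equalizer of the pair
\[
\rho\star N,\ W\star\lambda:W\star N\rightrightarrows W\star I\star N.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
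(i) The map $h_{I,J}:N\to I\star(J\diamond N)$ is invertible. By naturality of $h$ and Lemma \ref{l:h}, it equals $(I\star(\epsilon\diamond N))\circ\lambda$, which is a morphism of comodules.

(ii) The coaction $\rho$ is a split equalizer of $\rho\star I$ and $W\star\delta$. Apply $(-)\diamond N$, and identify the second and third objects of the resulting split equalizer with $W\star N$ and $W\star I\star N$ by means of $h_{W,I}$ and $h_{W\star I,I}$. The equalizing map becomes $\sigma_{W,N}$. By naturality, $(\rho\star I)\diamond N$ becomes $\rho\star N$. For the other map, Lemma \ref{l:h} and naturality give
\begin{align*}
h_{W\star I,I}\circ((W\star\delta)\diamond N)
&=(W\star h_{I,I})\circ h_{W,I\star I}\circ((W\star\delta)\diamond N)\\
&=\bigl(W\star(h_{I,I}\circ(\delta\diamond N))\bigr)\circ h_{W,I}=(W\star\lambda)\circ h_{W,I}.\qedhere
\end{align*}
\end{proof}

Thus the cotensor product $\iota:W\bx N\to W\star N$ exists, and every functor preserves it.

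\subsection{The braiding}\label{ss:braiding}

Suppose $\Cs$ is Galois. Its \emph{heart} is the category $\Zs$ of bicomodules. By Lemma \ref{l:cotensor}, it is monoidal under $\bx$, with unit $I$. It is also monoidal under $\diamond$, again with unit $I$. The coactions on $a\diamond c$ are $\zeta\circ(\lambda\diamond\lambda)$ and $\zeta\circ(\rho\diamond\rho)$.

Let $a$, $b$, $c$, $d$ be bicomodules. By associativity of $\zeta$, the composites of $\zeta_{a,b,c,d}$ with $\rho\star\id$ and with $\id\star\lambda$ are obtained from the iterated interchange
\[
(a\star I\star b)\diamond(c\star I\star d)\to(a\diamond c)\star I\star(b\diamond d)
\]
by precomposing with $(\rho\star b)\diamond(\rho\star d)$ and with $(a\star\lambda)\diamond(c\star\lambda)$, respectively. Hence there is a unique map
\[
\zeta^\Zs:(a\bx b)\diamond(c\bx d)\to(a\diamond c)\bx(b\diamond d)
\quad\text{with}\quad
\iota\circ\zeta^\Zs=\zeta\circ(\iota\diamond\iota).
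\]
The same computation for the outer coactions shows that it is a morphism of bicomodules. As unit maps we take the canonical isomorphisms between $I$, $I\diamond I$ and $I\bx I$.

\begin{theorem}\label{t:heart}
With this structure, the heart $(\Zs,\diamond,\bx)$ of a Galois duoidal category is duoidal, and all its structure maps are invertible. It is thus a braided category, whose braiding is determined by
\begin{equation}\label{eq:braiding}
\sigma_{c,b}\circ\beta_{b,c}=\sigma'_{c,b}.
\end{equation}
The forgetful functor $U:\Zs\to\Cs$ is double comonoidal, strictly for $\diamond$ and by means of $\iota$ and $\epsilon$ for the second product.
\end{theorem}

\begin{proof}
The maps $\iota$ are split monomorphisms. After composing with them, the two associativity axioms and the first half of \eqref{eq:unit} reduce to the same axioms in $\Cs$. The second half of \eqref{eq:unit} is the definition of the coactions on $a\diamond c$. So $\Zs$ is duoidal, and the claim about $U$ holds by construction.

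The maps $\zeta^\Zs_{a,I,I,b}$ and $\zeta^\Zs_{I,b,a,I}$ are the corestrictions of $\sigma_{a,b}$ and $\sigma'_{a,b}$ to $a\bx b$. For the rest of the proof we give them the same names. They are invertible by Lemma \ref{l:cotensor}. Consider the iterated interchange
\[
\omega:(a\bx I)\diamond(c\bx b)\diamond(I\bx d)\to(a\diamond c)\bx(b\diamond d).
\]
Bracketing a fourfold interchange in two ways gives each of the identities
\begin{align*}
\omega\circ(a\diamond\sigma_{c,b}\diamond d)&=\sigma_{a\diamond c,\,b\diamond d},\\
\omega\circ(a\diamond\sigma'_{c,b}\diamond d)&=\zeta^\Zs_{a,b,c,d}\circ(\sigma_{a,b}\diamond\sigma_{c,d}).
\end{align*}
By the first, $\omega$ is invertible. By the second, so is $\zeta^\Zs$. Together they show that $\sigma$ identifies $\zeta^\Zs$ with $a\diamond\beta_{b,c}\diamond d$.
\end{proof}

\section{Reconstruction}\label{s:reconstruction}

We show that a Galois duoidal category can be recovered from its heart and one commutative monoid in it.

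\subsection{The commutative monoid}

Let $\Cs$ be admissible and Galois. The comonad $I\star(-)\star I$ preserves reflexive coequalizers, so $U$ creates them. Since $\bx\cong\diamond$, the heart $\Zs$ is admissible.

The functor $U$ has a right adjoint $RX=I\star X\star I$, with unit $\eta$ given by the coactions and counit $\pi_X=\epsilon\star X\star\epsilon$. By Theorem \ref{t:heart}, $R$ is double monoidal. Hence
\[
L=RJ=I\star I
\]
is a double monoid in $\Zs$, that is, a commutative monoid. Since each $X$ is a $J$-bimodule in $(\Cs,\star)$, the functor $R$ lifts to a functor
\[
\widetilde R:\Cs\to\Bim .
\]

For a bicomodule $z$, we have the usual identifications
\[
RX\bx z\cong I\star X\star z\qand z\bx RX\cong z\star X\star I,
\]
under which $\iota$ is given by a coaction of $z$. The structure map $RX\bx RY\to R(X\star Y)$ is the transpose of $(\pi_X\star\pi_Y)\circ\iota$. It therefore becomes
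\begin{equation}\label{eq:Rstructure}
I\star X\star\epsilon\star Y\star I:\ I\star X\star I\star Y\star I\to I\star X\star Y\star I.
\end{equation}

\begin{theorem}\label{t:reconstruction}
Let $\Cs$ be an admissible Galois duoidal category in which $I\star(-)$ and $(-)\star I$ are conservative. Then
\[
\widetilde R:(\Cs,\diamond,\star)\to(\Bim,\diamond^L,\bx_L)
\]
is an equivalence of duoidal categories.
\end{theorem}

\begin{proof}
We treat in turn the underlying functor and the two products.

\emph{The underlying functor.} Let $T=L\bx(-)\bx L$. The lift $\widetilde R$ corresponds to the morphism of monads
\[
\theta_z:L\bx z\bx L\map{T\eta}L\bx RUz\bx L\to RUz,
\]
whose second map is the action. The transpose of $\theta_z$ is the map $\epsilon\star z\star\epsilon$ on $L\bx z\bx L\cong I\star z\star I$. So $\theta_z$ is this last isomorphism. Both $\eta$ and the action are $\diamond$-monoidal transformations, the latter because $R$ is double monoidal. Thus $\theta$ is an isomorphism of monoidal monads. The functor $R$ is conservative and preserves reflexive coequalizers. It is therefore monadic \cite{BW}, and $\widetilde R$ is an equivalence of categories.

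\emph{The first product.} Let $\varphi$ be the $\diamond$-monoidal structure of $R$. We claim that $f\mapsto Rf\circ\varphi$ is a bijection from the maps $X_1\diamond\dots\diamond X_k\to Y$ in $\Cs$ to the multilinear maps $RX_1\diamond\dots\diamond RX_k\to RY$. Each $X_i$ is the reflexive coequalizer of
\[
UR\pi,\ \pi_{URX_i}:URURX_i\rightrightarrows URX_i .
\]
Hence the maps $f$ correspond to the maps $g:U(RX_1\diamond\dots\diamond RX_k)\to Y$ that coequalize the $\diamond$-product of these pairs. Let $\bar g=Rg\circ\eta$ be the transpose of $g$. The transposes of the two composites that must agree are
\[
\bar g\circ(R\pi\diamond\dots\diamond R\pi)
\qand
Rg\circ\varphi=R\pi_Y\circ RU\bar g\circ\varphi .
\]
Their equality says that $\bar g$ is multilinear for the monad $RU\cong T$. If $g$ comes from $f$, then $\bar g=Rf\circ\varphi$. This proves the claim, so $\widetilde R$ is an equivalence of multicategories.

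\emph{The second product.} The maps \eqref{eq:Rstructure} induce an associative and unital family
\[
\gamma:RX\bx_LRY\to R(X\star Y).
\]
It is natural with respect to multilinear maps, by \eqref{eq:product} and because $R$ is double monoidal. It remains to see that $\gamma$ is invertible. By \eqref{eq:Rstructure}, the fork that defines $\gamma$ results from applying $I\star X\star(-)\star Y\star I$ to the fork
\[
I\star I\rightrightarrows I\map{\epsilon}J,
\]
whose parallel maps are $\epsilon\star I$ and $I\star\epsilon$. This pair is reflexive, with section $\delta$. After applying $I\star(-)$, the fork is split by $\delta$ and $\delta\star I$. As $I\star(-)$ is conservative and preserves reflexive coequalizers, the fork is a coequalizer. Hence $\gamma$ is invertible.
\end{proof}

\subsection{Example: modules over a commutative Hopf algebra}\label{ss:hopf}

Let $H$ be the algebra of functions on an affine group scheme $G$ over $\Bbbk$. The category of $H$-modules is duoidal, with $\diamond=\otimes_H$ and $\star=\otimes_\Bbbk$ \cite[Section 5.4]{AHL}. Comodules over $I=H$ are Hopf modules, so they have the form $H\otimes V$. For such a comodule, $h$ and $h'$ are the identity of $X\otimes M\otimes V$. Theorem \ref{t:reconstruction} therefore applies, although neither product is rigid. The heart is the category of all representations of $G$, and $L$ is the regular representation.

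\section{Duoidal tensor categories}\label{s:tensor}

We now add linearity and duals. The hypotheses of Theorem \ref{t:reconstruction} become automatic, and the reconstruction becomes a classification.

\subsection{The heart is a tensor category}

\begin{proposition}\label{p:heart-tensor}
Let $(\Cs,\diamond,\star)$ be duoidal, with $(\Cs,\star)$ a tensor category and $\diamond$ bilinear. Then $\Cs$ is Galois, $I$ is nonzero, $\epsilon$ is an epimorphism, and the heart $\Zs$ is a braided tensor category.
\end{proposition}

\begin{proof}
Lemma \ref{l:rigid} shows that $\Cs$ is Galois. Since $J\cong J\diamond I$, the comonoid $I$ is nonzero. So its counit $\epsilon$ is nonzero, and it is epic because $J$ is simple.

The comonad $I\star(-)\star I$ is exact, so $\Zs$ is abelian and locally finite. By Lemma \ref{l:cotensor}(i), the functor $J\diamond(-):\Zs\to\Cs$ is faithful. It sends $I$ to $J$, so $I$ has endomorphism ring $\Bbbk$ in $\Zs$.

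We turn to duals. Let $\As$ be the category of right comodules, a left module category over $(\Cs,\star)$. A left exact module endofunctor $E$ of $\As$ preserves the equalizers $W\to W\star I\rightrightarrows W\star I\star I$, so that $EW\cong W\bx EI$. In this way $z\mapsto(-)\bx z$ identifies $\Zs$ with the category of such endofunctors, and $\bx$ with composition.

Let $z$ be a bicomodule. By Lemma \ref{l:cotensor}(i), $z\cong I\star X$ as left comodules, for some $X$. The composite of $(-)\bx z$ with the forgetful functor $\As\to\Cs$ is then $W\mapsto W\star X$, which has a right adjoint. Since the forgetful functor is comonadic and $\As$ has equalizers, $(-)\bx z$ has a right adjoint as well, by the adjoint triangle theorem \cite{Dub}. This adjoint is left exact. It is a lax module functor, hence a strong one by rigidity of $\Cs$. So $z$ has a dual on one side. As $\Zs$ is braided, it is rigid.
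\end{proof}

\subsection{The classification}

A \emph{duoidal tensor category} is a duoidal category in which $(\Cs,\star)$ is a tensor category and $\diamond$ is bilinear and right exact in each variable. Passing to the opposite category covers the case in which the first product is that of a tensor category and the second is left exact.

We call a commutative algebra $L$ in a braided tensor category $\Zs$ \emph{regular} if $(\Bim,\otimes_L)$ is a tensor category. An equivalence of pairs $(\Zs,L)\simeq(\Zs',L')$ is a linear braided equivalence that takes $L$ to an algebra isomorphic to $L'$.

\begin{theorem}\label{t:classification}
The assignment $(\Zs,L)\mapsto\Bim$ is a bijection between the equivalence classes of
\begin{enumerate}
\item[(i)] braided tensor categories with a regular commutative algebra, and
\item[(ii)] duoidal tensor categories.
\end{enumerate}
Its inverse sends $\Cs$ to its heart, with the algebra $I\star I$.
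\end{theorem}

\begin{proof}
Let $\Cs$ be as in (ii). It is admissible, and tensoring with $I\neq0$ is conservative. By Proposition \ref{p:heart-tensor} and Theorem \ref{t:reconstruction}, its heart $\Zs$ is a braided tensor category and $\Cs\simeq\Bim$. In particular $L$ is regular.

Conversely, let $(\Zs,L)$ be as in (i) and let $\Cs=\Bim$. The product $\diamond^L$ is a coequalizer of bilinear right exact functors, so $\Cs$ is a duoidal tensor category. Let $\Zs'$ be its heart, with the adjunction $U\dashv R$. We must identify $(\Zs',RJ)$ with $(\Zs,L)$.

Let $G:\Cs\to\Zs$ be the forgetful functor and $Fz=L\otimes z\otimes L$ its left adjoint. By Proposition \ref{p:bimodules}, $F$ is double comonoidal, and strong for the first product. Its structure map for the second product is
\[
F(z\otimes z')\to Fz\otimes_LFz'=L\otimes z\otimes L\otimes z'\otimes L,
\]
which inserts the unit of $L$. So the comonoid $I=F\mathbf 1$ is the coring $L\otimes L$, and the comonad $I\otimes_L(-)\otimes_LI$ is $FG$. The functor $F$ is exact and faithful, hence comonadic. We obtain an equivalence of categories $\widetilde F:\Zs\to\Zs'$ with $U\widetilde F=F$.

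The structure maps of $F$ corestrict to maps $\widetilde F(z\otimes z')\to\widetilde Fz\bx\widetilde Fz'$. With these, $\widetilde F$ is double comonoidal, as one checks after composing with the monomorphisms $\iota$. Apply the interchange axiom of $\widetilde F$ to $(z,\mathbf 1,\mathbf 1,z')$. It says that the above corestriction is the composite
\[
\widetilde F(z\otimes z')\cong\widetilde Fz\diamond^L\widetilde Fz'\map{\sigma}\widetilde Fz\bx\widetilde Fz',
\]
which is invertible. So $\widetilde F$ is an equivalence of duoidal categories, that is, of braided categories. Finally, $U\widetilde F=F$ as double comonoidal functors. Taking right adjoints, $\widetilde FG\cong R$ as double monoidal functors. Evaluating at $J$ gives an isomorphism of algebras $\widetilde FL\cong RJ$.
\end{proof}

\subsection{Finite and fusion categories}

An algebra is \emph{simple} if it is nonzero and has no nontrivial ideals. By a theorem of Coulembier, Stroi\'nski and Zorman \cite{CSZ}, a simple algebra in a finite tensor category is exact. The bimodules over it then form a finite tensor category, Morita equivalent to the given one \cite[Section 7.12]{EGNO}.

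\begin{corollary}\label{c:finite}
Theorem \ref{t:classification} restricts to bijections between
\begin{enumerate}
\item[(i)] duoidal finite tensor categories, and finite braided tensor categories with a simple commutative algebra;
\item[(ii)] duoidal fusion categories, and braided fusion categories with a connected \'etale algebra.
\end{enumerate}
In both cases $(\Cs,\star)$ is Morita equivalent to the heart.
\end{corollary}

\begin{proof}
Comodules over a coalgebra in a finite tensor category form a finite category, and so do modules over an algebra. Hence $\Cs$ is finite if and only if $\Zs$ is. A regular algebra is simple, being the unit of $\Bim$. The converse, and the Morita equivalence, were just recalled. In characteristic zero, Morita equivalence preserves fusion categories \cite{ENO}, and the exact simple commutative algebras in a braided fusion category are the connected \'etale ones \cite{DMNO}.
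\end{proof}

\begin{corollary}\label{c:fusion}
Let $(\Cs,\star)$ be a fusion category.
\begin{enumerate}
\item[(i)] It underlies only finitely many duoidal tensor categories, up to equivalence.
\item[(ii)] In each of them, the product $\diamond$ is also rigid.
\item[(iii)] If there is at least one, then the Drinfeld center of $\Cs$ has a fusion subcategory with the same Frobenius--Perron dimension as $\Cs$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) A fusion category has finitely many indecomposable semisimple module categories and finitely many braidings \cite{ENO}. This leaves finitely many choices for $\Zs$. In each, $L$ is the internal endomorphism algebra of a simple object in one of finitely many module categories.

(ii) Every $X$ is a direct summand of $URX$, and $U$ is a strict $\diamond$-monoidal functor from a rigid category.

(iii) The braided category $\Zs$ embeds in its center. Morita equivalence preserves the center and the dimension.
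\end{proof}

\subsection{Example: crossed categories and centers}

The trivial algebra $L=\mathbf 1$ gives back the braided category $\Zs$.

Suppose that $\Zs$ is a braided fusion category containing $\Rep(G)$, for a finite group $G$. Equivalently, $\Zs$ is the equivariantization of a braided $G$-crossed category $\As$ \cite[Section 4.4]{DGNO}. If $L$ is the algebra of functions on $G$, then $\Bim$ is the crossed product $\As\rtimes G$ \cite{Nik}. For $\As=\Vect$ we obtain $G$-graded vector spaces, with the pointwise and convolution products, as in Section \ref{ss:hopf}.

Let instead $\As$ be any fusion category, $\Zs$ its center, and $L$ the canonical Lagrangian algebra \cite{DMNO}. Then $\Bim\simeq\As^{\op}\boxtimes\As$. So every fusion category is a factor of a duoidal one.

\section{Higher monoidal tensor categories}\label{s:higher}

Additional products constrain the braiding of the heart. We study the effect of a third product, then that of a fourth. All products in this section are bilinear.

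\subsection{Three products}\label{ss:three}

Let $(\Cs,\diamond,\otimes,\star)$ be $3$-monoidal, with units $I$, $K$ and $J$, and suppose that $(\Cs,\star)$ is a tensor category. Let $\Zs$ be the heart of the duoidal category $(\Cs,\otimes,\star)$. It consists of the $K$-bicomodules, and it is a braided tensor category under $\otimes$, with unit $K$.

Since $K$ is a $(2,1)$-monoid, the comonad $K\star(-)\star K$ is double monoidal on $(\Cs,\diamond,\otimes)$, as in \cite[Section 8.6]{AHL}. By the dual of \cite[Theorem 7.2]{AHL}, the duoidal structure $(\diamond,\otimes)$ lifts to $\Zs$. The coactions on $A\diamond C$ are built from $\zeta^{\diamond\star}$ and the multiplication $K\diamond K\to K$. Those on $I$ come from the morphism of $\star$-comonoids $e:I\to K$. Proposition \ref{p:heart-tensor} now applies also to $(\Zs,\diamond,\otimes)$. We write $\zeta$ for the interchange law of this category.

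\begin{lemma}\label{l:compatible}
For all objects $A$, $B$, $C$, $D$ of $\Zs$,
\[
\beta^2_{A\diamond C,\,B\diamond D}\circ\zeta_{A,B,C,D}=\zeta_{A,B,C,D}\circ(\beta^2_{A,B}\diamond\beta^2_{C,D}).
\]
Moreover, $\zeta_{A,I,I,D}:(A\otimes I)\diamond(I\otimes D)\to A\otimes D$ is an epimorphism.
\end{lemma}

\begin{proof}
Let $\sigma$ and $\sigma'$ refer to $(\Cs,\otimes,\star)$. Consider \eqref{eq:hexagon} on the object
\[
\bigl((B\star K)\otimes(K\star A)\bigr)\diamond\bigl((D\star K)\otimes(K\star C)\bigr).
\]
Precompose it with the four coactions, and follow it with the multiplication of $K$ on both copies of $K\diamond K$. Using \eqref{eq:unit} on the right-hand side, we obtain
\[
\sigma_{B\diamond D,\,A\diamond C}\circ\zeta_{B,A,D,C}=\zeta^{\diamond\star}_{B,A,D,C}\circ(\sigma_{B,A}\diamond\sigma_{D,C}).
\]
The same argument on $\bigl((K\star A)\otimes(B\star K)\bigr)\diamond\bigl((K\star C)\otimes(D\star K)\bigr)$ gives
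\[
\sigma'_{B\diamond D,\,A\diamond C}\circ\zeta_{A,B,C,D}=\zeta^{\diamond\star}_{B,A,D,C}\circ(\sigma'_{B,A}\diamond\sigma'_{D,C}).
\]
Since $\sigma$ is monic, \eqref{eq:braiding} yields
\[
\beta_{A\diamond C,\,B\diamond D}\circ\zeta_{A,B,C,D}=\zeta_{B,A,D,C}\circ(\beta_{A,B}\diamond\beta_{C,D}).
\]
Applying this twice proves the first claim.

Let $h$ be the Galois map of $(\Zs,\diamond,\otimes)$ for the cofree comodule $I\otimes D$. By naturality of $\zeta$, we have $\zeta_{A,I,I,D}=(A\otimes e\otimes D)\circ h_{A,I}$. Here $h_{A,I}$ is invertible and $e$ is epic in $\Zs$.
\end{proof}

\begin{proposition}\label{p:three}
The centralizer $\Ss$ of $I$ in $\Zs$ is symmetric.
\end{proposition}

\begin{proof}
If $A$ and $D$ centralize $I$, then Lemma \ref{l:compatible} gives $\beta^2_{A,D}\circ\zeta_{A,I,I,D}=\zeta_{A,I,I,D}$. Cancel the epimorphism.
\end{proof}

\subsection{Four products}\label{ss:four}

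Let $(\Cs,\otimes_1,\otimes_2,\otimes_3,\otimes_4)$ be $4$-monoidal, with units $I=I_1,I_2,I_3,I_4$. Suppose that $(\Cs,\otimes_r)$ is a tensor category, where $r=3$ or $r=4$. We apply Section \ref{ss:three} with $(\diamond,\otimes,\star)=(\otimes_1,\otimes_2,\otimes_r)$.

For $j\geq2$, the object $I$ is a $\otimes_j$-comonoid, with counit $e_j:I\to I_j$. Given a $\otimes_j$-comonoid $Q$ and maps $f,g:Q\to I$, let
\[
\langle f,g\rangle_j:Q\to Q\otimes_jQ\map{f\otimes_jg}I\otimes_jI .
\]
For $2\leq i<j$, the object $I\otimes_iI$ is a $\otimes_j$-comonoid. The maps $p_1=I\otimes_ie_i$ and $p_2=e_i\otimes_iI$ from it to $I$ are morphisms of $\otimes_j$-comonoids. Define maps $I\otimes_iI\to I\otimes_jI$ by
\[
s^{ij}_+=\langle p_1,p_2\rangle_j\qand s^{ij}_-=\langle p_2,p_1\rangle_j .
\]
View $I$ as an $I_i$-bicomodule in $(\Cs,\otimes_j)$ through $e_i$. By naturality of the interchange law, $s^{ij}_+$ and $s^{ij}_-$ are then the maps $\sigma_{I,I}$ and $\sigma'_{I,I}$ of $(\Cs,\otimes_i,\otimes_j)$. The identities in the next lemma are those of the octahedron in \cite{BFSV}, where the units coincide.

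\begin{lemma}\label{l:octahedron}
For all signs $a$ and $b$, we have $s^{34}_a\circ s^{23}_b=s^{24}_{ab}$. The maps $s^{34}_+$ and $s^{24}_+$ are monomorphisms.
\end{lemma}

\begin{proof}
The object $Q=I\otimes_2I$ is a double comonoid for $(\otimes_3,\otimes_4)$. Let $(f,g)$ be $(p_1,p_2)$ or $(p_2,p_1)$. Then $\langle f,g\rangle_3:Q\to I\otimes_3I$ is a morphism of $\otimes_4$-comonoids. Since $f$ and $g$ preserve the $\otimes_3$-counits, its composites with the two projections are $f$ and $g$. Hence
\[
s^{34}_+\circ\langle f,g\rangle_3=\langle f,g\rangle_4\qand s^{34}_-\circ\langle f,g\rangle_3=\langle g,f\rangle_4 .
\]
This is the first claim.

By Lemmas \ref{l:rigid} and \ref{l:cotensor}, the maps $s^{ir}_+$ are monic. This settles the case $r=4$. For $r=3$, it suffices to show that $s^{34}_+$ is monic. Write $\odot=\otimes_4$ and $P=I_4$, and let $u:J\to P$ be the unit map. Then $P$ is a nonzero $\star$-monoid, so $u$ is monic, and so is $j=u\star I:I\to N$, where $N=P\star I$. Lemma \ref{l:rigid}, applied to the opposite category and the $P$-module $N$, shows that
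\[
k:I\star(J\odot N)=(I\odot P)\star(J\odot N)\map{\zeta}I\odot(P\star N)\to I\odot N
\]
is invertible. Let $\rho:I\to I\odot J$ and $\lambda:I\to J\odot I$ be the coactions given by $e_3$. They satisfy $(I\odot u)\circ\rho=\id=(u\odot I)\circ\lambda$, and $s^{34}_+=\zeta\circ(\rho\star\lambda)$. Put $v=(J\odot j)\circ\lambda$. Naturality of $\zeta$ gives
\[
(I\odot j)\circ s^{34}_+=k\circ(I\star v).
\]
Now $v$ is monic, because $(u\odot N)\circ v=j$. So $I\star v$ is monic, and hence so is $s^{34}_+$.
\end{proof}

\begin{theorem}\label{t:four}
In this situation, $I$ is a cocommutative coalgebra in $\Zs$ and it belongs to its own centralizer $\Ss$. Consequently, $\Ss$ is a symmetric tensor subcategory of $\Zs$ that is equal to its own centralizer.
\end{theorem}

\begin{proof}
Let $\beta=\beta_{I,I}$. By \eqref{eq:braiding}, $s^{2r}_+\circ\beta=s^{2r}_-$. If $r=4$, we factor both sides through the monomorphism $s^{34}_+$ and cancel it. So in either case
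\[
s^{23}_+\circ\beta=s^{23}_- .
\]
Composing with $s^{34}_+$ and with $s^{34}_-$ gives
\[
s^{24}_+\circ\beta=s^{24}_-\qand s^{24}_-\circ\beta=s^{24}_+ .
\]
Thus $s^{24}_+\circ\beta^2=s^{24}_+$, and $\beta^2=\id$.

The coproduct $\delta:I\to I\otimes_2I$ is a morphism of $\otimes_r$-comonoids, and $p_1\circ\delta=\id=p_2\circ\delta$. Hence $s^{2r}_+\circ\delta=\langle\id,\id\rangle_r=s^{2r}_-\circ\delta$, and therefore $\beta\circ\delta=\delta$.

By Proposition \ref{p:three}, $\Ss$ is contained in its centralizer. The reverse inclusion holds because $I$ lies in $\Ss$.
\end{proof}

\subsection{Fusion categories}

We need the following standard facts. A symmetric fusion category is the category of representations of a finite supergroup \cite{Del}, and its even objects form a subcategory $\Rep(\Gamma)$. Suppose a braided fusion category $\Zs$ contains $\Rep(\Gamma)$. Then $\Zs$ is the $\Gamma$-equivariantization of a $\Gamma$-graded fusion category $\Zs_\Gamma$. The forgetful functor $F:\Zs\to\Zs_\Gamma$ sends each simple object to a sum of objects from one $\Gamma$-orbit, and every simple object of $\Zs_\Gamma$ occurs in this way. It sends $\Rep(\Gamma)$ to multiples of the unit. The trivial component of $\Zs_\Gamma$ corresponds to the centralizer of $\Rep(\Gamma)$ \cite[Section 4.4]{DGNO}.

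A fusion category is \emph{pointed} if its simple objects are invertible, and \emph{group-theoretical} if it is Morita equivalent to a pointed one.

\begin{theorem}\label{t:group}
Let $n\geq4$. If one of the structures of an $n$-monoidal category with bilinear products is a fusion category, then this fusion category is group-theoretical.
\end{theorem}

\begin{proof}
Discarding some products, we may assume that $n=4$. Passing to the opposite category if necessary, we may assume that the fusion product is the third or the fourth. We are then in the situation of Section \ref{ss:four}. By Corollary \ref{c:finite}, $\Zs$ is a braided fusion category Morita equivalent to the given one. We show that $\Zs$ is group-theoretical. Write $\mathbf 1$ for its unit.

\emph{The coalgebra $I$ is even.} It is simple as a bicomodule over itself, being the unit of the heart of $(\Zs,\diamond,\otimes)$. By Theorem \ref{t:four}, its dual is a simple commutative algebra in the symmetric category $\Ss$. The odd part of this algebra generates a nilpotent ideal, so it vanishes. Let $\Rep(\Gamma)$ be the even part of $\Ss$. It contains $I$, so its centralizer is $\Ss$. Hence the trivial component of $\Zs_\Gamma$ is $\Vect$ or $\sVect$. The nonzero components of a graded fusion category have equal dimension, so $\Zs$ has integer Frobenius--Perron dimension.

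\emph{Two families of objects.} For all $X$ and $Y$ in $\Zs$, the object $X\diamond\mathbf 1$ centralizes $\mathbf 1\diamond Y$. Indeed, $e:I\to\mathbf 1$ is a split epimorphism, so $\zeta_{X,\mathbf 1,\mathbf 1,Y}$ is epic by Lemma \ref{l:compatible} and naturality. The same lemma shows that the double braiding on its target fixes it. Moreover, any $X$ is a direct summand of $N=I\otimes X$, and Lemma \ref{l:cotensor}(i) gives
\begin{equation}\label{eq:generate}
I\otimes(\mathbf 1\diamond N)\cong N\cong I\otimes(N\diamond\mathbf 1).
\end{equation}

\emph{The category $\Zs_\Gamma$ is pointed.} Let $V$ be one of its simple objects. Then $V\otimes V^*$ lies in the trivial component. If $V$ is not invertible, this component must be $\sVect$, and $V\otimes V^*$ must contain its odd simple object $\psi$. Assume this is the case.

Since $FI$ is a multiple of the unit, \eqref{eq:generate} shows that $V$ is a summand of $Fx$, where $x$ is a simple summand of some $\mathbf 1\diamond N$. Then $\psi$ occurs in $Ft$ for some simple summand $t$ of $x\otimes x^*$. As $\Gamma$ fixes $\psi$, the object $t$ is an odd object of $\Ss$. In particular it centralizes $I$. It also centralizes every $X\diamond\mathbf 1$, because $x$ does. By \eqref{eq:generate}, $t$ is transparent.

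Having integer dimension, $\Zs$ admits a spherical structure with positive dimensions \cite[Propositions 8.23 and 8.24]{ENO}. The associated twist $\theta$ equals $-1$ on the odd object $t$. Since $t$ is transparent, the twist of $t\otimes x$ is the scalar $-\theta_x$. But $x$ is a summand of $t\otimes x$, because $t$ occurs in $x\otimes x^*$. This is a contradiction.

Thus $\Zs_\Gamma$ is pointed. Its equivariantization $\Zs$ is Morita equivalent to the crossed product $\Zs_\Gamma\rtimes\Gamma$ \cite{Nik}, which is pointed as well.
\end{proof}

\subsection{Example: endofunctors of a braided category}

We show that Theorem \ref{t:group} fails for $n=3$. Let $\As$ be a braided fusion category and let $\Cs$ be the category of its linear endofunctors. The natural transformations
\[
f_{a_1,\dots,a_k}:E_1a_1\otimes\dots\otimes E_ka_k\to E(a_1\otimes\dots\otimes a_k)
\]
form a multicategory. It is represented by the convolution product $*$, and $(\Cs,*)$ is the fusion category $\As^{\op}\boxtimes\As$. Composition of endofunctors makes it a monoidal multicategory, so $(\Cs,*,\circ)$ is duoidal; see also \cite{St}.

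The product $*$ is braided. Its braiding acts on binary maps by
\[
f_{a,b}\mapsto E(\beta_{a,b})\circ f_{a,b}\circ\beta_{E_1a,E_2b}^{-1}.
\]
This operation commutes with composition of endofunctors, and it fixes the identity of $a\otimes b$. So $\circ$ and its unit are braided monoidal functors for $*$, and hence double monoidal functors for $(*,*)$. It follows that $(\Cs,*,*,\circ)$ is $3$-monoidal. If $\As$ is the Fibonacci category, then $(\Cs,*)$ has objects of irrational dimension, so it is not group-theoretical.

On the other hand, nontrivial examples exist for all $n$. If $\Zs$ is symmetric, then the multicategory of Section \ref{s:bimodules} is symmetric, and $\otimes_L$ respects the symmetry. Hence $(\Bim,\diamond^L,\dots,\diamond^L,\otimes_L)$ is $n$-monoidal for every $n$.

\begin{thebibliography}{99}

\bibitem{AHL}
M.~Aguiar, M.~Haim, and I.~L\'opez Franco.
\newblock Monads on higher monoidal categories.
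\newblock {\em Appl. Categ. Structures}, 26:413--458, 2018.
\newblock Numbering refers to the preprint of January 2017.

\bibitem{AM}
M.~Aguiar and S.~Mahajan.
\newblock {\em Monoidal functors, species and Hopf algebras}, volume 29 of {\em CRM Monograph Series}.
\newblock American Mathematical Society, 2010.

\bibitem{BFSV}
C.~Balteanu, Z.~Fiedorowicz, R.~Schw\"anzl, and R.~Vogt.
\newblock Iterated monoidal categories.
\newblock {\em Adv. Math.}, 176:277--349, 2003.

\bibitem{BW}
M.~Barr and C.~Wells.
\newblock {\em Toposes, triples and theories}.
\newblock Springer, 1985.

\bibitem{BCZ}
G.~B\"ohm, Y.~Chen, and L.~Zhang.
\newblock On Hopf monoids in duoidal categories.
\newblock {\em J. Algebra}, 394:139--172, 2013.

\bibitem{BN}
A.~Brugui\`eres and S.~Natale.
\newblock Exact sequences of tensor categories.
\newblock {\em Int. Math. Res. Not.}, (24):5644--5705, 2011.

\bibitem{CC}
E.~Cheng and A.~S. Corner.
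\newblock A higher-order Eckmann--Hilton argument.
\newblock arXiv:2606.12357, 2026.

\bibitem{CSZ}
K.~Coulembier, M.~Stroi\'nski, and T.~Zorman.
\newblock Simple algebras and exact module categories.
\newblock arXiv:2501.06629, 2025.

\bibitem{DMNO}
A.~Davydov, M.~M\"uger, D.~Nikshych, and V.~Ostrik.
\newblock The Witt group of non-degenerate braided fusion categories.
\newblock {\em J. Reine Angew. Math.}, 677:135--177, 2013.

\bibitem{DPS}
B.~Day, E.~Panchadcharam, and R.~Street.
\newblock Lax braidings and the lax centre.
\newblock {\em Contemp. Math.}, 441:1--17, 2007.

\bibitem{Del}
P.~Deligne.
\newblock Cat\'egories tensorielles.
\newblock {\em Mosc. Math. J.}, 2:227--248, 2002.

\bibitem{DSS}
C.~L. Douglas, C.~Schommer-Pries, and N.~Snyder.
\newblock The balanced tensor product of module categories.
\newblock {\em Kyoto J. Math.}, 59:167--179, 2019.

\bibitem{DGNO}
V.~Drinfeld, S.~Gelaki, D.~Nikshych, and V.~Ostrik.
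\newblock On braided fusion categories I.
\newblock {\em Selecta Math.}, 16:1--119, 2010.

\bibitem{Dub}
E.~Dubuc.
\newblock Adjoint triangles.
\newblock In {\em Reports of the Midwest Category Seminar II}, volume 61 of {\em Lecture Notes in Math.}, pages 69--91. Springer, 1968.

\bibitem{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik.
\newblock {\em Tensor categories}, volume 205 of {\em Mathematical Surveys and Monographs}.
\newblock American Mathematical Society, 2015.

\bibitem{ENO}
P.~Etingof, D.~Nikshych, and V.~Ostrik.
\newblock On fusion categories.
\newblock {\em Ann. of Math.}, 162:581--642, 2005.

\bibitem{G}
R.~Garner.
\newblock Understanding the small object argument.
\newblock {\em Appl. Categ. Structures}, 17:247--285, 2009.

\bibitem{GL}
R.~Garner and I.~L\'opez Franco.
\newblock Commutativity.
\newblock {\em J. Pure Appl. Algebra}, 220:1707--1751, 2016.

\bibitem{H}
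C.~Hermida.
\newblock Representable multicategories.
\newblock {\em Adv. Math.}, 151:164--225, 2000.

\bibitem{JS}
A.~Joyal and R.~Street.
\newblock Braided tensor categories.
\newblock {\em Adv. Math.}, 102:20--78, 1993.

\bibitem{Kel}
G.~M. Kelly.
\newblock Doctrinal adjunction.
\newblock In {\em Category Seminar}, volume 420 of {\em Lecture Notes in Math.}, pages 257--280. Springer, 1974.

\bibitem{Nik}
D.~Nikshych.
\newblock Non-group-theoretical semisimple Hopf algebras from group actions on fusion categories.
\newblock {\em Selecta Math.}, 14:145--161, 2008.

\bibitem{Sch}
P.~Schauenburg.
\newblock Hopf modules and Yetter--Drinfel'd modules.
\newblock {\em J. Algebra}, 169:874--890, 1994.

\bibitem{SS}
A.~Sciandra and L.~Simons.
\newblock Braidings, duoidal categories and pre-Cartier structures for bi(co)modules.
\newblock arXiv:2609.28304, 2026.

\bibitem{St}
R.~Street.
\newblock Monoidal categories in, and linking, geometry and algebra.
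\newblock {\em Bull. Belg. Math. Soc. Simon Stevin}, 19:769--821, 2012.

\end{thebibliography}

\end{document}
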